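\documentclass{llncs}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\spnewtheorem{Claim}{Claim}{\bfseries}{\itshape}

\begin{document}

\title{Tight bounds for directed and undirected planar multicuts with few terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle
\thispagestyle{plain}

\begin{abstract}
In the \emph{minimum multicut problem}, one has to destroy, at minimum cost, all the paths from each of $k$ sources to its own sink. For fixed $k$, this problem is known to be polynomial-time solvable in undirected planar graphs, and \textbf{NP}-hard in general digraphs as soon as $k=2$. We show that it is polynomial-time solvable for fixed $k$ in planar \emph{digraphs}, and in digraphs of bounded genus, even if both arcs and vertices may be removed. In the planar case, the running time is $n^{O(t)}$, where $t\le 2k$ is the number of terminals, and we prove that the order of this exponent is optimal under the Exponential Time Hypothesis. For undirected planar graphs, we improve the best known running time from $t^{O(t)}n^{O(\sqrt t)}$ to $2^{O(t)}n^{O(\sqrt t)}$. Under the same hypothesis, both factors are now optimal.
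\end{abstract}

\section{Introduction}\label{sectIntro}

This paper deals with exact algorithms for multicuts in planar graphs and digraphs, when the number of terminals is small.

An instance of the \emph{minimum directed multicut problem} (\textsc{MinDMC}) is made of a digraph $G=(V,A)$, weights $w:V\cup A\to\mathbb{Z}_{\ge0}\cup\{\infty\}$, and a list $\mathcal{L}$ of $k$ pairs (source $s$, sink $s'$) of distinct vertices. A \emph{multicut} is a set $X\subseteq V\cup A$ that meets every directed path from $s$ to $s'$, for every $(s,s')\in\mathcal{L}$, and we look for one of minimum weight. Sources and sinks are called \emph{terminals}. We write $t$ for the number of terminals, $S$ for the set of sources, $p=|S|$, and $n$ for the size (vertices plus arcs or edges) of the graph. We keep the name \textsc{MinMC} for the classical version, in which the graph is undirected and only edges can be removed. It is a special case of \textsc{MinDMC}: subdivide each edge by a vertex carrying its weight, replace the two halves by pairs of opposite arcs, and make all other weights infinite. When all the terminals must be pairwise separated, \textsc{MinMC} becomes the \emph{minimum multiterminal cut problem} (\textsc{MinMTC}).

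Dahlhaus et al.~\cite{Dahlhaus} proved that \textsc{MinMTC} is \textbf{NP}-hard for $t=3$, but polynomial-time solvable in planar graphs for fixed $t$. Klein and Marx~\cite{KM} reduced the running time in planar graphs to $2^{O(t)}n^{O(\sqrt t)}$, and Marx~\cite{Marx} showed that time $f(t)n^{o(\sqrt t)}$ would contradict the Exponential Time Hypothesis (ETH). Bentz~\cite{Bentz12} announced a polynomial-time algorithm for planar \textsc{MinMC} with fixed $k$. Colin de Verdi\`ere~\cite{CdV} pointed out flaws in its proof (we use nothing from that proof), and solved \textsc{MinMC} on any fixed surface in time $t^{O(t)}n^{O(\sqrt t)}$, noting the gap between his first factor and that of Klein and Marx. Later work determined, up to logarithmic factors, how the exponent of $n$ depends on the genus~\cite{CCMM}, and classified the demand patterns for which it can be lowered~\cite{Focke,HM}.

All these results concern undirected graphs. In general digraphs, two pairs are enough for \textbf{NP}-hardness~\cite{GVY94}. In planar digraphs, polylogarithmic approximations are known~\cite{KS,CJ}, but we are not aware of an exact polynomial-time algorithm for any fixed $k\ge2$. The undirected algorithms rely on the fact that the dual of an optimal solution has $O(t)$ faces and branching points, so that its shape can be guessed. In a digraph, the boundaries of the sets reached by two sources may cross and merge repeatedly, and this approach breaks down.

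We prove three results. First, \textsc{MinDMC} can be solved in time $n^{O(t)}$ in planar digraphs, and in time $n^{O((g+1)p+t)}$ in digraphs embedded on a surface of Euler genus $g$ (Theorem~\ref{thMain}). Second, under ETH, planar \textsc{MinDMC} cannot be solved in time $f(k)n^{o(k)}$, even if all the terminals lie on the outer face (Theorem~\ref{thLower}). In contrast, the undirected problem with this restriction is FPT in $k$~\cite{Bentz19}. Third, planar \textsc{MinMC} can be solved in time $2^{O(t)}n^{O(\sqrt t)}$ (Theorem~\ref{thUndir}), which closes the gap between \cite{CdV} and~\cite{KM}.

The first result rests on a simple observation. Label each vertex with the set of sources that still reach it in an optimal solution, and measure a walk by the number of changes in these labels: then the graph has diameter $O(p)$. We combine this with known tools, namely tree-cotree decompositions~\cite{Eppstein}, integer homology as used for flows and cuts by Chambers et al.~\cite{CEN}, Schrijver's idea of enumerating the homology types of disjoint curves~\cite{Schrijver}, and dynamic programming over partial solutions that are allowed to overlap~\cite{DW,FR}. The closest analogue we know of is the directed Steiner network problem. For that problem, Eiben et al.~\cite{Eiben} obtained an exponent $O(t)$ on fixed surfaces, also through a diameter bound, and Chitnis et al.~\cite{Chitnis} proved a matching lower bound.

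Section~\ref{sectStart} normalizes the instances, and Section~\ref{sectPrelim} introduces algebraic certificates for multicuts. Section~\ref{sectAlgo} contains the algorithm for digraphs, Section~\ref{sectLower} the lower bound, and Section~\ref{sectUndir} the algorithm for undirected graphs. The last two sections can be read independently.

\section{The starting point}\label{sectStart}

Consider a \textsc{MinDMC} instance given with an embedding on a surface, orientable or not, of Euler genus $g$. (For a planar digraph, $g=0$.) We remove loops and handle the components separately. So we may assume that the underlying graph is connected, that every face is an open disk, and that $\mathcal{L}\neq\emptyset$. We also assume that some multicut has finite weight, which is checked by removing all the elements of finite weight.

\begin{lemma}\label{lemNormal}
At the cost of multiplying $n$ by a constant, and without changing $g$, $p$ or $t$, we may assume that the terminals have infinite weight and that every face is a triangle on three distinct vertices.
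\end{lemma}
\begin{proof}
For each terminal $v$, add a vertex $\hat v$ and two arcs $v\hat v$ and $\hat vv$, all of infinite weight, and replace $v$ by $\hat v$ in $\mathcal{L}$. This preserves the multicuts of finite weight. Then add a vertex inside each face, with an arc from each corner of the face to this vertex. These last vertices and arcs get weight $0$. They lie on no directed path between terminals, and hence can be dropped from any multicut.\qed
\end{proof}

We make these assumptions until the end of Section~\ref{sectAlgo}. They imply that each arc lies on two distinct faces.

\section{Preliminary definitions and results}\label{sectPrelim}

Unless they are said to be directed, walks, cycles and trees ignore the directions of the arcs. We use the following standard facts~\cite{Eppstein}. For any spanning tree $R$ of $G$, the dual graph has a spanning tree $R^*$ that uses no edge dual to an arc of $R$. Exactly $g$ arcs, called \emph{leftover} arcs, are neither in $R$ nor dual to an edge of $R^*$. The union of $R$ and the leftover arcs has a single face, which is an open disk.

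We fix one such pair $(R_0,R_0^*)$. Let $K$ be obtained from the union of $R_0$ and its leftover arcs by repeatedly deleting non-terminal vertices of degree~1. Then $K$ contains all the terminals, and its only face is an open disk. Its \emph{nodes} are the terminals and the vertices of degree at least 3 in $K$. They divide $K$ into $m$ (possibly closed) paths, called \emph{segments}. If there are $b$ non-terminal nodes, then $m=t+b-1+g$ and $2m\ge t+3b$. So $K$ has $O(t+g)$ nodes and segments.

The \emph{test walks} of a source $s$ are the $g$ fundamental cycles of the leftover arcs with respect to $R_0$ and, for each $(s,s')\in\mathcal{L}$, the path of $R_0$ from $s$ to $s'$. Each of them is a concatenation of segments. We fix a direction on each fundamental cycle and on the boundary of each face.

By a \emph{vector} we mean an element $x=(x_s(a))_{s\in S,a\in A}$ of $\mathbb{Z}^{S\times A}$. For a walk $P$, let $x_s(P)$ be the sum of the values $x_s(a)$ along $P$, with a minus sign when $a$ is traversed backward. The \emph{signature} $\sigma(x)$ has two parts:
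\begin{itemize}
\item the \emph{face part} lists $x_s(P)$ for each source $s$ and each face boundary $P$;
\item the \emph{walk part} lists $x_s(P)$ for each source $s$ and each test walk $P$ of $s$.
\end{itemize}
The map $\sigma$ is linear. We denote by $\sigma^*$ the signature equal to 1 on the test walks going from a source to a sink, and to 0 everywhere else.

An arc $a$ is \emph{positive} for $x$ if $x_s(a)>0$ for some $s$. A set $C\subseteq V\cup A$ \emph{covers} $x$ if, for every positive arc, $C$ contains this arc or its tail.

\begin{lemma}\label{lemSound}
If $C$ covers a vector of signature $\sigma^*$, then $C$ is a multicut.
\end{lemma}
\begin{proof}
Let $x$ be this vector, and let $(s,s')\in\mathcal{L}$. Choose $\pi:V\to\mathbb{Z}$ such that $y(uv)=x_s(uv)-\pi(u)+\pi(v)$ is zero on every arc $uv$ of $R_0$. The signed sum of $y$ along each test cycle and each face boundary is zero. The test cycles show that $y$ vanishes on the leftover arcs. The faces, taken from the leaves of $R_0^*$ to its root, then show that it vanishes on all the other arcs. Hence $x_s(P)=\pi(s)-\pi(s')$ for every walk $P$ from $s$ to $s'$, and the test walk shows that this value is 1. So every directed path from $s$ to $s'$ contains a positive arc, and therefore meets $C$.\qed
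\end{proof}

\section{Description and proof of the algorithm for digraphs}\label{sectAlgo}

\subsection{The structure of optimal solutions}

Fix a minimum multicut $X$ such that no proper subset of $X$ is a multicut. It contains no terminal. Call an arc \emph{free} if neither the arc nor its tail is in $X$. The \emph{label} $\lambda(v)$ of a vertex $v$ is the set of sources from which $v$ can be reached by a directed path of free arcs. For $(s,s')\in\mathcal{L}$, we have $s\in\lambda(s)$ and $s\notin\lambda(s')$. Writing $[\,\cdot\,]$ for the indicator of a statement, we define, for each arc $uv$,
\[
x_s(uv)=[s\in\lambda(u)]-[s\in\lambda(v)].
\]
From now on, $x$ denotes this vector. Clearly $\sigma(x)=\sigma^*$. Moreover, $X$ covers $x$, because $\lambda(u)\subseteq\lambda(v)$ whenever $uv$ is free. By Lemma~\ref{lemSound}, no proper subset of $X$ covers $x$. Thus every arc of $X$ is positive, and every vertex of $X$ is the tail of a positive arc, and so has a nonempty label.

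We define the \emph{length} of an arc $uv$, in either direction, as
\[
\ell(uv)=|\lambda(u)\mathbin{\triangle}\lambda(v)|+|\{u,v\}\cap X|\le 3p.
\]
The next lemma follows at once from this definition and from the fact that the arcs of $X$ are positive.

\begin{lemma}\label{lemLength}
For any $E\subseteq A$, the restriction of $x$ to $E$ has $\ell_1$-norm at most $\ell(E)$, and at most $\ell(E)$ elements of $X$ are arcs of $E$ or ends of arcs of $E$.
\end{lemma}

Our main structural lemma does not use the embedding.

\begin{lemma}\label{lemDiam}
Any two vertices are joined by a walk of length at most $8p$.
\end{lemma}
\begin{proof}
Let $d$ be the distance defined by $\ell$. If $s\in\lambda(v)$, consider a directed path of free arcs from $s$ to $v$. The labels can only grow along this path, the first one is nonempty, and only the last vertex can be in $X$. Hence
\[
d(s,v)\le|\lambda(v)|-|\lambda(s)|+1\le|\lambda(v)|.
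\]
Say that $u$ and $v$ are \emph{close} if their labels intersect or if they are adjacent in $G$. In both cases, $d(u,v)\le 2|\lambda(u)|+2|\lambda(v)|$. In the first case, we go through a common source. In the second, we use the arc itself, and the fact that the vertices of $X$ have nonempty labels.

Since $G$ is connected, any two vertices are the ends of a sequence $v_0,\dots,v_h$ in which consecutive vertices are close. Take $h$ minimum. Then nonconsecutive vertices have disjoint labels, so each source belongs to at most two of the sets $\lambda(v_i)$. Therefore $d(v_0,v_h)\le4\sum_i|\lambda(v_i)|\le8p$.\qed
\end{proof}

Let $R$ be a shortest-path tree for $\ell$, from any root, and let $R^*$ be an associated dual spanning tree, rooted at any face. A \emph{region} is a set $U$ consisting of a face and all its descendants in $R^*$. For any set $U$ of faces, $\partial U$ is the set of arcs having exactly one of their two faces in $U$. A vertex or an arc is \emph{interior} to $U$ if all its incident faces are in $U$. We set
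\[
B=19(g+1)p.
\]

\begin{lemma}\label{lemRegion}
For every region $U$, at most $g+1$ arcs of $\partial U$ are outside $R$, and $\ell(\partial U)\le B$.
\end{lemma}
\begin{proof}
An arc of $\partial U\setminus R$ is either one of the $g$ leftover arcs of $(R,R^*)$, or dual to the only edge of $R^*$ leaving $U$. Every vertex has even degree in $\partial U$, so $\partial U$ is the sum modulo 2 of the fundamental cycles of these arcs. By Lemma~\ref{lemDiam}, each of these cycles has length at most $8p+8p+3p$.\qed
\end{proof}

Let $x^U$ be the vector equal to $x$ on the arcs interior to $U$, and to 0 elsewhere. The boundary of a region may have many arcs, so we cannot enumerate the regions. However, we can enumerate their signatures.

\begin{lemma}\label{lemList}
Without knowing $X$, one can compute in time $n^{O(B+t)}$ a set $\Sigma$ that contains $\sigma(x^U)$ for every region $U$.
\end{lemma}
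\begin{proof}
We list candidates for the two parts separately, and take all combinations.

On a face outside $U$, the face part of $\sigma(x^U)$ is zero. On a face of $U$, the signed sum of $x_s$ is zero, so that of $x^U_s$ is the opposite of the contribution of the arcs of $\partial U$. Each of these arcs lies on exactly one face of $U$. By Lemmas~\ref{lemLength} and~\ref{lemRegion}, the face part thus has $\ell_1$-norm at most $B$, which leaves $n^{O(B)}$ possibilities.

We turn to the walk part. Let $\Omega$ be the union of the closed faces of $U$, minus a thin open neighborhood of the graph $\partial U$. A vertex lies in $\Omega$ if and only if it is interior to $U$. The boundary of $\Omega$ consists of disjoint simple closed curves. Each of them runs alongside a closed trail of $\partial U$, and these trails partition the arcs of $\partial U$. As each trail has an arc outside $R$, there are at most $g+1$ curves.

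The curves meet $G$ only as follows: if an arc is interior to $U$ and one of its ends $v$ is not, then this arc is crossed once near $v$. We give such a crossing $c$ the label $\lambda(c)=\lambda(v)$. For any walk $P$ from $u$ to $v$,
\begin{equation}\label{eqTele}
x^U_s(P)=[u\in\Omega][s\in\lambda(u)]-[v\in\Omega][s\in\lambda(v)]+\sum_c\varepsilon_c\,[s\in\lambda(c)],
\end{equation}
where the sum is over the successive crossings of $P$, with $\varepsilon_c=1$ if $P$ enters $\Omega$ at $c$, and $\varepsilon_c=-1$ if it leaves $\Omega$. Indeed, this holds when $P$ is a single arc (both sides are zero if the arc is not interior to $U$), and both sides are additive under concatenation.

From now on, we only consider the crossings with $K$. The \emph{record} of the curves specifies which nodes lie in $\Omega$ and, for each segment, the sequence of labels of its crossings. For a test walk of $s$, the first two terms of (\ref{eqTele}) add up to $0$ (for a cycle) or to $[s\in\Omega]$ (for a path). Along a segment, the signs $\varepsilon_c$ alternate, and the first one is given by the initial node. So the walk part can be computed from the record. The result is unchanged if we delete two consecutive equal labels from the sequence of a segment.

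Discard the curves that miss $K$, and cut the surface along $K$. We get a disk whose boundary has $2m$ \emph{sides}, two for each segment, and the curves become disjoint \emph{chords} of this disk. The \emph{variation} is the sum of $|\lambda(c)\mathbin{\triangle}\lambda(c')|$ over all the chords $cc'$. The labels met by a curve appear in the same cyclic order along its trail. By the triangle inequality, the variation is therefore at most $\ell(\partial U)\le B$.

Call a chord \emph{short} if its ends are consecutive crossings on one side. As long as some short chord has equal labels at its ends, we push it across the segment, which removes these two crossings, and we discard its curve if it now misses $K$. The curves remain simple and disjoint, and neither their number nor the variation increases. The record loses two consecutive equal labels, so it still gives the same walk part. At the end, each short chord contributes to the variation, so there are at most $B$ short chords.

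\begin{Claim}
The final record can be recovered from $O(B+t)$ integers of value $O(n)$.
\end{Claim}
\begin{proof}
We give one bit for each node, and the number of crossings on each segment. There are at most $2n$ crossings in all. Next, we go around the disk from a fixed corner, and write an opening parenthesis at the first end of each chord and a closing one at its second end. Since the chords are disjoint, this word determines how they match their ends. An opening parenthesis immediately followed by a closing one comes either from a short chord, or from two consecutive ends separated by a corner. This happens at most $B+2m$ times. So the word has at most $2(B+2m)$ maximal runs of equal symbols, and we give their lengths.

Gluing the sides back, we now know the cyclic sequence of crossings on each curve. It remains to give the labels. We follow each curve from an initial crossing, and list the pairs $(c,s)$ such that $s$ enters or leaves the label at $c$, the initial label being compared with $\emptyset$. There are at most $(g+1)p+B\le2B$ such pairs. As $m=O(t+g)=O(t+B)$, the claim follows.\qed
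\end{proof}

We enumerate all these $n^{O(B+t)}$ descriptions, ignore the inconsistent ones, and compute the walk part associated with each of the others.\qed
\end{proof}

\subsection{Computing an optimal solution}

A \emph{state} is a pair $(\tau,Y)$ with $\tau\in\Sigma$, $Y\subseteq V$ and $|Y|\le B$. A set $C\subseteq V\cup A$ \emph{realizes} this state if $C\cup Y$ covers some vector of signature $\tau$. The vertices of $Y$ are removed but will be paid for later, so that a vertex shared by several regions is paid for only once. We keep a table that stores at most one set for each state, and proceed as follows.

\begin{enumerate}
\item Compute $\Sigma$, and start with an empty table.
\item Repeat $n$ times the following round. For each $r\in\{0,1,2,3\}$, each sequence of states $(\tau_1,Y_1),\dots,(\tau_r,Y_r)$ having stored sets $C_1,\dots,C_r$, each vector $z$ of $\ell_1$-norm at most $4B$, each $D\subseteq V\cup A$ with $|D|\le4B$, and each $Y\subseteq V$ with $|Y|\le B$:
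\begin{enumerate}
\item Check that $\tau=\sigma(z)+\sum_j\tau_j$ is in $\Sigma$, that $D\cup Y$ covers $z$, and that $Y_j\subseteq D\cup Y$ for all $j$.
\item If so, store $C=D\cup\bigcup_jC_j$ for the state $(\tau,Y)$, unless this state already holds a set of weight at most $w(C)$.
\end{enumerate}
\item Output the set stored for $(\sigma^*,\emptyset)$.
\end{enumerate}

\begin{lemma}\label{lemRealize}
Every stored set realizes its state.
\end{lemma}
\begin{proof}
By induction, $C_j\cup Y_j$ covers a vector $y^j$ of signature $\tau_j$. The set $C\cup Y$ contains $D\cup Y$ and every $C_j\cup Y_j$. An arc that is positive for a sum of vectors is positive for one of them. So $C\cup Y$ covers $z+\sum_jy^j$, whose signature is $\tau$.\qed
\end{proof}

For a region $U$, let $X_U$ be the set of elements of $X$ interior to $U$, and let $Y_U$ be the set of vertices of $X$ incident to an arc of $\partial U$. By Lemmas~\ref{lemLength}, \ref{lemRegion} and~\ref{lemList}, $(\sigma(x^U),Y_U)$ is a state.

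\begin{lemma}\label{lemComplete}
For every region $U$, after $|U|$ rounds the state $(\sigma(x^U),Y_U)$ holds a set of weight at most $w(X_U)$.
\end{lemma}
\begin{proof}
We use induction on $|U|$. The region $U$ is partitioned into its top face $f$ and the regions $U_1,\dots,U_r$ of the $r\le3$ children of $f$. Consider the choice made of the states $(\sigma(x^{U_j}),Y_{U_j})$ and of
\[
z=x^U-\sum_jx^{U_j},\qquad D=X_U\setminus\bigcup_jX_{U_j},\qquad Y=Y_U.
\]
Let $E=\partial\{f\}\cup\bigcup_j\partial U_j$, so that $\ell(E)\le9p+3B\le4B$. A vertex or an arc that is interior to $U$ but to no $U_j$ is incident to two different parts of the partition. Hence it is an arc of $E$ or an end of such an arc. By Lemma~\ref{lemLength}, both $|D|$ and the $\ell_1$-norm of $z$ are at most $4B$, so the algorithm does try this choice.

It passes the test of Step 2(a). First, $\tau=\sigma(x^U)\in\Sigma$. Next, $D\cup Y$ contains every vertex of $X$ that lies on a face of $U$ and is interior to no $U_j$. In particular, it contains each $Y_{U_j}$. Finally, an arc that is positive for $z$ is positive for $x$, and is interior to $U$ but to no $U_j$. If this arc is in $X$, then it is in $D$. Otherwise, its tail is in $X$, lies on a face of $U$ and is interior to no $U_j$, and so belongs to $D\cup Y$.

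The sets $D,X_{U_1},\dots,X_{U_r}$ partition $X_U$. By induction, the set built in round $|U|$ has weight at most $w(D)+\sum_jw(X_{U_j})=w(X_U)$.\qed
\end{proof}

When $U$ is the set of all faces, we have $|U|\le n$, $x^U=x$, $X_U=X$ and $Y_U=\emptyset$. So the output has weight at most $w(X)$, and it is a multicut by Lemmas~\ref{lemSound} and~\ref{lemRealize}. Each round tries $n^{O(B+t)}$ choices. Counting arithmetic operations on weights as single steps, we have proved:

\begin{theorem}\label{thMain}
In digraphs embedded on a surface of Euler genus $g$, \textsc{MinDMC} with $t$ terminals and $p$ sources can be solved in time $n^{O((g+1)p+t)}$.
\end{theorem}

\begin{corollary}\label{corPlanar}
In planar digraphs with weights on arcs and vertices, \textsc{MinDMC} can be solved in time $n^{O(t)}$, which is polynomial for any fixed number of source-sink pairs.
\end{corollary}

\section{A matching lower bound}\label{sectLower}

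Deciding whether a graph $\Gamma$ on the vertices $1,\dots,\nu$ has a clique of size $q$ is \textbf{W[1]}-hard with respect to $q$ and, under ETH, cannot be done in time $f(q)\nu^{o(q)}$ for any computable $f$~\cite{Chen}. We reduce this problem to planar \textsc{MinDMC} with $2q$ pairs. As in the reduction of Chitnis et al.~\cite{Chitnis} for Steiner networks, a solution will select rows and columns of a grid, and save one unit whenever a row and a column share an arc.

Let $N=q\nu$. We identify the integer $(i-1)\nu+u\in\{1,\dots,N\}$ with the pair $\langle i,u\rangle$, where $1\le i\le q$ and $1\le u\le\nu$, and say that it belongs to \emph{block} $i$. Two integers $\langle i,u\rangle$ and $\langle j,v\rangle$ are \emph{compatible} if they are equal, or if $i\ne j$ and $uv$ is an edge of $\Gamma$. Let $\delta(a)\le N$ be the number of integers compatible with $a$. We set
\begin{gather*}
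W=2qN+1,\qquad M=2q(WN+N)+1,\\
\theta=2q\bigl((N+1)M+WN+N\bigr).
\end{gather*}

The vertices of our digraph are the points $(r,c)$ with $0\le r,c\le N$ (row $r$, column $c$), and they have infinite weight. For $1\le a,b\le N$ and $0\le c\le N$, we add:
\begin{itemize}
\item an \emph{up} arc $(a,c)\to(a-1,c)$ and a \emph{left} arc $(c,a)\to(c,a-1)$, of infinite weight;
\item a \emph{down} arc $(a-1,c)\to(a,c)$ and a \emph{right} arc $(c,a-1)\to(c,a)$, said to be of \emph{level} $a$. Both have weight $M+Wa+N-\delta(a)$ if $c=0$, weight $M+W(N-a)$ if $c=N$, and weight $M$ otherwise;
\item if $a$ and $b$ are compatible, a \emph{diagonal} $(a-1,b-1)\to(a,b)$ of weight 1.
\end{itemize}
For each block $i$, there is a pair with source $((i-1)\nu,N)$ and sink $(i\nu,0)$, and a pair with source $(N,(i-1)\nu)$ and sink $(0,i\nu)$. The digraph is planar, its terminals lie on the outer face, and the instance is invariant under exchanging rows and columns.

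\begin{lemma}
There is a multicut of weight at most $\theta-q^2$ if and only if $\Gamma$ has a clique of size $q$.
\end{lemma}
\begin{proof}
Choose $a_i$ and $b_i$ in each block $i$. The associated \emph{straight cut} consists of all the arcs going from row $a_i-1$ to row $a_i$, or from column $b_i-1$ to column $b_i$, for some $i$. It is clearly a multicut. Each of these $2q$ sets of arcs has weight $(N+1)M+WN+N$, diagonals included. The sets of $a_i$ and $b_j$ share one diagonal if $a_i$ and $b_j$ are compatible, and there is no other overlap. So the weight of the straight cut is $\theta$ minus the number of pairs $(i,j)$ such that $a_i$ and $b_j$ are compatible. This is at most $\theta-q^2$ exactly when $a_i=b_i=\langle i,u_i\rangle$ for all $i$, for some clique $\{u_1,\dots,u_q\}$ of size $q$.

It remains to show that any multicut $X$ of weight at most $\theta$ contains a straight cut. Consider the first pair of block $i$. From its source, we can go left to any column $c$, down to row $i\nu$, and left to its sink. So, in each column $c$, the set $X$ contains a down arc whose level $a_i(c)$ is in block $i$. The same holds for right arcs. This accounts for $2q(N+1)$ arcs of weight at least $M$. By the choice of $M$, there is no other down or right arc in $X$.

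If $a_i(c)>a_i(c-1)$, we can avoid $X$ by going down column $c$ to row $a_i(c-1)$, moving left once, and going down column $c-1$. Hence $a_i(0)\ge\dots\ge a_i(N)$. The corresponding arcs have total weight at least
\[
(N+1)M+WN+W\bigl(a_i(0)-a_i(N)\bigr).
\]
The same holds for right arcs. Since $W>2qN$, all these $2q$ sequences of levels are constant. Call their values $a_i$ for down arcs, and $b_i$ for right arcs.

After $X$ is removed, the source of the first pair of block $i$ still reaches all of row $a_i-1$ (down, then left), and all of row $a_i$ still reaches its sink (left, then down). So $X$ contains every arc from row $a_i-1$ to row $a_i$. The argument for columns is symmetric.\qed
\end{proof}

To get unit weights, replace the infinite arc weights by $\theta+1$, and then each arc of weight $\omega$ by $\omega$ parallel directed paths with two arcs. The size remains polynomial in $q$ and $\nu$, which gives:

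\begin{theorem}\label{thLower}
In planar digraphs, \textsc{MinDMC} is \textbf{W[1]}-hard with respect to $k$ and, under ETH, cannot be solved in time $f(k)n^{o(k)}$ or $f(t)n^{o(t)}$ for any computable $f$. This holds even if only arcs can be removed, all arcs have weight 1, and all terminals lie on the outer face.
\end{theorem}

Thus the exponent in Corollary~\ref{corPlanar} has the right order. We do not know whether the dependence on $g$ in Theorem~\ref{thMain} is optimal.

\section{A faster algorithm for undirected planar graphs}\label{sectUndir}

We now consider \textsc{MinMC} in a connected graph $G$ embedded on the sphere. The outline is that of \cite{KM} and~\cite{CdV}: bound the number of crossings between a dual solution and a tree joining the terminals, enumerate the crossing patterns, and optimize over each of them. We use the setting of~\cite{CdV}, where $O(t)$ crossings are allowed on \emph{each} edge of the tree, together with a Steiner tree, as was done for \textsc{MinMTC} in~\cite{KM}. The new step is Lemma~\ref{lemCross}, which gives $O(t)$ crossings \emph{in total} for an arbitrary list of pairs.

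\subsection{The structure of optimal solutions}

We may assume that each terminal has degree 1, by replacing it with a new neighbor attached by an edge heavier than all the original edges together. Our curves avoid the vertices of $G$, except that they may end at terminals, and they cross the edges of $G$ transversally and finitely many times. The \emph{length} $|\gamma|$ of a curve $\gamma$ is now the total weight of the edges it crosses, counted with multiplicity.

In this section, $K$ is a shortest connected union of curves containing all the terminals. The edges crossed by any such union are dual to a subgraph that connects the faces incident to the terminals. Conversely, a Steiner tree for these faces in the dual graph can be drawn, with the same length, as a tree whose leaves are the terminals and whose other nodes have degree 3. So we can take for $K$ such a tree, with $2t-2$ \emph{nodes} and $2t-3$ edges, called \emph{segments}. The Dreyfus--Wagner algorithm~\cite{DW} computes it in time $3^tn^{O(1)}$.

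A \emph{multicut dual}~\cite{CdV} is a graph $H$ embedded on the sphere, in general position with respect to $G\cup K$, such that the two terminals of each pair lie in different faces of $H$. We allow loops and parallel edges, and require degrees to be at most 3. The edges crossed by $H$ form a multicut. Conversely, the dual of a multicut becomes a multicut dual, of length equal to its weight, once its vertices of large degree are expanded into small trees. So the minimum length of a multicut dual is the optimal value of the instance.

Choose a multicut dual $H$ that minimizes first its length, then its number of crossings with $K$, and then its number of vertices and edges. The two sides of each edge are in different faces, and each face contains a terminal, since otherwise we could delete an edge. Likewise, all the vertices have degree 3, except in components reduced to one loop. If $H$ has $\kappa$ components and $n_3$ vertices of degree 3, then by Euler's formula it has $1+\kappa+n_3/2\le t$ faces. Hence $|V(H)|\le2t$ and $|V(H)|\le|E(H)|\le3t$.

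\begin{lemma}\label{lemCross}
$H$ crosses $K$ at most $126t$ times.
\end{lemma}
\begin{proof}
View $H\cup K$ as a plane graph, with a vertex at each crossing. We call its edges \emph{$H$-pieces} and \emph{$K$-pieces}, and its faces \emph{cells}. The \emph{degree} $d(Q)$ of a cell $Q$ is the number of sides of $K$-pieces on its boundary. A cell is \emph{special} if it is incident to a vertex of $H$ or to a node of $K$. There are at most $12t$ special cells. Any other cell is \emph{ordinary}. The boundary of an ordinary cell lies in the component of $H\cup K$ containing $K$, so this cell is a disk, bounded alternately by $H$-pieces and $K$-pieces.

No ordinary cell has degree 1. Indeed, suppose that one is bounded by a $K$-piece $h$ and an $H$-piece $v$. Replacing $h$ by $v$ keeps $K$ connected, so $|h|\le|v|$. We can then reroute $v$ along the far side of $h$. This sweeps over no terminal, does not lengthen $H$, and removes two crossings, a contradiction.

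Call an ordinary cell of degree 2 a \emph{quadrilateral}. Quadrilaterals glued along their $K$-pieces cannot close up into a ring, since this ring would be a face of $H$ with no terminal. So they form linear \emph{chains}.

\begin{Claim}
A chain has at most two quadrilaterals.
\end{Claim}
\begin{proof}
Suppose that $Q_1,Q_2,Q_3$ are consecutive in a chain. Let $h_{i-1}$ and $h_i$ be the $K$-pieces of $Q_i$, and let $l_i$ and $r_i$ be its $H$-pieces on the left and on the right of the chain. Deleting one of $h_{i-1},h_i$ splits $K$ into two subtrees, one of which contains the other piece. So $l_i$ or $r_i$ reconnects these subtrees, and the minimality of $K$ gives
\[
\max(|h_{i-1}|,|h_i|)\le\max(|l_i|,|r_i|).
\]
For two indices $i<j$, the second maximum is attained on the same side, say the left one. Then $|h_{i-1}|+|h_j|\le|l_i|+|l_j|$.

Consider the strip formed by $Q_i,\dots,Q_j$, slightly extended beyond $h_{i-1}$ and $h_j$. It lies in a face $F$ of $H$ and contains no terminal. Its left and right sides contain no vertex of $H$, and they are disjoint simple curves because no edge of $H$ has $F$ on both sides. Delete the left side from $H$, and add the two ends of the strip, which have lengths $|h_{i-1}|$ and $|h_j|$ and do not cross $K$. The degrees remain at most 3. The strip is cut off from $F$ and merged with the single face on its left, so terminals that were separated remain so. The new multicut dual is no longer than $H$ and has fewer crossings with $K$, a contradiction.\qed
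\end{proof}

Let $c$ be the number of crossings. The graph $H\cup K$ has $c+2t-2+|V(H)|$ vertices, $c+2t-3$ $K$-pieces, and $c+|E(H)|$ $H$-pieces. By Euler's formula, it has at least $c$ cells, so
\[
\sum_Q\bigl(d(Q)-2\bigr)\le2(c+2t-3)-2c\le4t.
\]
Quadrilaterals contribute 0 to this sum. The other ordinary cells satisfy $d(Q)\le3(d(Q)-2)$, and the special cells satisfy $d(Q)\le3(d(Q)-2)+6$. So the cells that are not quadrilaterals have total degree at most $12t+72t=84t$. Each maximal chain meets such cells at both of its ends, so there are at most $42t$ maximal chains. Every $K$-piece either bounds such a cell or is the middle piece of a chain of two quadrilaterals. Hence $c\le84t+42t$.\qed
\end{proof}

\subsection{Computing an optimal solution}

A \emph{pattern} is the combinatorial description of an embedding of $J\cup K$ on the sphere, where $J$ is a graph with at most $2t$ vertices and $3t$ edges that crosses $K$ at most $126t$ times and separates each pair of $\mathcal{L}$. The graph $G$ plays no role in this description. By Lemma~\ref{lemCross}, $H$ defines a pattern.

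All the patterns can be listed in time $2^{O(t)}$. Indeed, adding $O(t)$ dummy edges makes $J\cup K$ connected. A connected plane graph with $O(t)$ edges is described by a word of length $O(t)$: go around a spanning tree, using one kind of parentheses for its edges and another kind for the other edges. We start this tour at a fixed leaf of $K$, and indicate for each edge whether it comes from $J$, from $K$, or is a dummy edge. The identification with the rooted plane tree $K$ is then unique if it exists, and we can test in polynomial time whether a word describes a pattern.

Given a pattern, let $J'$ be the planar graph obtained by subdividing $J$ at its crossings. A \emph{drawing} of the pattern maps each crossing to a point inside the same segment of $K$ and off $G$, and each other vertex of $J'$ to a point off $G\cup K$. It maps each edge of $J'$ to a curve between the images of its ends. This curve may meet $K$ only at the ends that are crossings, and must reach them from the sides prescribed by the pattern. The curves may intersect, and the order of the crossings on a segment is free. The length of a drawing is the sum of the lengths of its curves. The next lemma follows the method of~\cite{CdV}.

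\begin{lemma}\label{lemDraw}
The edges of $G$ crossed by any drawing of a pattern form a multicut. A shortest drawing of a given pattern can be found in time $n^{O(\sqrt t)}$.
\end{lemma}
\begin{proof}
Let $(s,s')\in\mathcal{L}$. As $s$ and $s'$ are in different faces of $J$, some cycle of $J$ separates them, and so crosses the path of $K$ from $s$ to $s'$ an odd number of times. The image of this cycle is a closed curve with the same property. Two closed curves on the sphere cross an even number of times, so this image crosses every path of $G$ from $s$ to $s'$.

Each vertex of $J'$ has polynomially many combinatorially distinct positions: the faces of $G\cup K$, or the parts into which $G$ divides a segment. Once the positions of its two ends are fixed, the best curve for an edge is given by a shortest path in the dual of $G\cup K$, where crossing $K$ is forbidden. So we have to minimize a sum of functions of two positions, one for each edge of $J'$. A planar graph with $h$ vertices can be split into two nonadjacent parts, each with at most $2h/3$ vertices, by removing $O(\sqrt h)$ vertices that can be found in linear time~\cite{LT}. We try all the positions of these vertices, and solve the two parts recursively. The running time satisfies $T(h)\le n^{O(\sqrt h)}\,T(2h/3)$, and $J'$ has $O(t)$ vertices.\qed
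\end{proof}

The algorithm is therefore the following.
\begin{enumerate}
\item Compute the tree $K$, and list the patterns.
\item Compute a shortest drawing of each pattern.
\item Output the edges of $G$ crossed by the shortest of these drawings.
\end{enumerate}

By Lemma~\ref{lemDraw}, the output is a multicut. Since $H$ is a drawing of its own pattern, the weight of the output is at most the length of $H$, which is the optimal value. We conclude:

\begin{theorem}\label{thUndir}
In undirected planar graphs, \textsc{MinMC} with $t$ terminals can be solved in time $2^{O(t)}n^{O(\sqrt t)}$.
\end{theorem}

Under ETH, neither factor can be improved. Time $f(t)n^{o(\sqrt t)}$ is excluded by~\cite{Marx}. Moreover, the vertex cover problem in a graph with $t$ vertices is \textsc{MinMC} in a star with $t$ leaves~\cite{GVY97}. An algorithm running in time $2^{o(t)}n^{O(\sqrt t)}$ would thus solve it in time $2^{o(t)}$, which is excluded by~\cite{IPZ}.

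\end{document}
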